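\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Artin $L$-functions on PGL$_3$ via block matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_\G$ be a finite quotient of the building of $\PGL_3$ and $\rho$ a finite-dimensional representation of $\G$. An identity of Kang and Li relates the edge and chamber Artin $L$-functions of $\rho$ to the unramified $L$-function of the induced representation. We derive it from one product of three $2\times 2$ block matrices and one Schur complement, with no cochain complex or homotopy. The same computation gives a twisted form of the recent extension by Kang and Wang to irregular complexes.
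\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a nonarchimedean local field, $\oo$ is its valuation ring, $\pi$ generates the maximal ideal, and $q=|\oo/\pi\oo|$. Write $X$ for the building of $G=\PGL_3(F)$. We are given a subgroup $\G$ of $G$ which is discrete, torsion-free and cocompact, and a complex representation $(\rho,V_\rho)$ of $\G$ of finite dimension $d$. We do not assume that $\rho$ is unitary or that $\G$ preserves the types of vertices. The quotient $X_\G=\G\backslash X$ has $N_0$ vertices, $N_1$ edges and $N_2$ chambers, and we put $\chi(X_\G)=N_0-N_1+N_2$.

To these data Kang and Li \cite{KL2} attached the Artin $L$-functions
$$L_i(X_\G,\rho,u)=\prod_{[\p]}\det\bigl(I-\rho(\Frob_{[\p]})u^{l_A(\p)}\bigr)^{-1},\qquad i=1,2.$$
The product is over the classes of primitive closed geodesics made of edges when $i=1$, and of chambers when $i=2$; the definitions are recalled in \S3.2 and \S4.2. As for graphs, both products are determinants. Let $C_0$, $C_1$ and $C_2$ be the spaces of $\G$-equivariant $V_\rho$-valued functions on the vertices, the type $1$ edges and the pointed chambers of $X$. One step along a geodesic defines operators $E_1,E_2$ on $C_1$, one for each type of edge, and an operator $B$ on $C_2$.

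\begin{theorem}\label{rational}
For small $|u|$ the two products converge absolutely, and
$$L_1(X_\G,\rho,u)^{-1}=\det(I-uE_1)\det(I-u^2E_2),\qquad L_2(X_\G,\rho,u)^{-1}=\det(I-uB).$$
\end{theorem}

On the spectral side there is the unramified $L$-function
$$L(\Ind_\G^G\rho,u)=\prod_\sigma\det(I-s(\sigma)u)^{-m(\sigma)}.$$
Here $\sigma$ is an irreducible unramified representation of $G$, with Satake parameter $s(\sigma)\in\mathrm{SL}_3(\C)$ and multiplicity $m(\sigma)$ in $\Ind_\G^G\rho$. We recall in \S2 that $L(\Ind_\G^G\rho,qu)^{-1}$ is the determinant on $C_0$ of the Hecke polynomial
$$P(u)=I-uA_1+qu^2A_2-q^3u^3I.$$

Our aim is a short proof of the main theorem of \cite{KL2}.

\begin{theorem}[Kang--Li]\label{main}
As rational functions of $u$,
$$(1-u^3)^{\chi(X_\G)d}\,L(\Ind_\G^G\rho,qu)=\frac{L_1(X_\G,\rho,u)}{L_2(X_\G,\rho,-u)}.$$
\end{theorem}

The type $1$ edges of a chamber form a directed triangle. Let $M$ and $M'$ be the operators on $C_1$ which sum a function over the next, respectively the previous, edge in each triangle through a given edge. We compare all the determinants above with that of
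\begin{equation}\label{D}
D(u)=I+uM+u^2M'+qu^3I.
\end{equation}

\begin{theorem}\label{dets} $ $
\begin{enumerate}
\item $(1-u^3)^{dN_0}\det(I-uE_1)\det(I-u^2E_2)=\det D(u)\,\det P(u)$.
\item $\det(I+uB)=(1-u^3)^{d(N_2-N_1)}\det D(u)$.
\end{enumerate}
\end{theorem}

Theorem \ref{main} follows by eliminating $\det D(u)$. To prove (1), we write each of the two edge factors as the determinant of a block matrix on $C_1\oplus C_0$, and \emph{multiply} the two matrices. Since two points of a projective plane lie on exactly one line, the product has $D(u)$ in its corner. One column operation then makes it triangular, with $P(u)$ in the other corner; see \eqref{key}. Part (2) is a single Schur complement.

\begin{remark}
Theorem \ref{main} is a two-dimensional analogue of Ihara's formula \cite{Ih}. For trivial $\rho$ it was proved by Kang and Li \cite{KL1} by counting closed geodesics, and by Kang, Li and Wang \cite{KLW} through the Iwahori-spherical representations of $G$. The proof for general $\rho$ in \cite{KL2} follows Hoffman's homological reading \cite{Hof} of Bass's proof \cite{Ba} for graphs. It builds a cochain complex depending on $u$ and an endomorphism homotopic to $1-u^3$, and evaluates its determinant in each degree. Most of the work is in degree one, which takes several auxiliary operators and a separate calculation with lattice sums for each type of edge. Kang and Yu \cite{KY} treat $\PGL_n$ by a cohomological method together with M\"obius inversion. Kang and Wang \cite{KW} rebuild the complex and the homotopy of \cite{KL2} from axioms on the vertex links, and replace the passage to cohomology by Sylvester's determinant identity. The proof below needs neither the complex nor the homotopy, and the degree one endomorphism does not occur in it.

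Several of our ingredients are borrowed. Triangularizing a block matrix on vertex and edge functions is the idea of Bass \cite{Ba}, and the map $S-uT$ in our column operation is, up to sign, the type $1$ part of the first coboundary map of \cite{KL2}. In \S6.2 we treat the rotation of a chamber as the reversal of an edge is treated in well-known proofs for graphs (see \cite{FZ,Ke}); this rotation is also used in \cite[\S6.3]{KL2}. Theorem \ref{rational} and Proposition \ref{hecke} are in \cite{KL2}, and we include their standard proofs (compare \cite{Ha,ST} for graphs). What appears to be new is the use of $D(u)$ as a common term, and the factorization \eqref{key}.
\end{remark}

Sections 2--4 contain the definitions and these standard facts. The proof proper is in \S5 and \S6. Its brevity does not depend on the regularity of the building: in \S7 we check that the same matrices prove the following statement.

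\begin{theorem}\label{general}
Replace $X$ by any $2$-dimensional simplicial complex whose edges are oriented so that every chamber is a directed triangle. Assume that for any two distinct edges $x\to y$ and $w\to y$ there is exactly one vertex $z$ such that $\{x,y,z\}$ and $\{w,y,z\}$ are chambers. Let $\G$ be a group of orientation-preserving automorphisms acting freely, with finitely many orbits, on the simplices. Then
$$\frac{(1-u^3)^{\chi(X_\G)d}}{\det(\widetilde P(u)\mid C_0)}=\frac{L_1(X_\G,\rho,u)}{L_2(X_\G,\rho,-u)}.$$
Here, if $n_x$ edges leave $x$ and the edge $w\to x$ lies in $q_{wx}+1$ chambers,
$$\widetilde P(u)f(x)=f(x)-u\sum_{y:\,x\to y}f(y)+u^2\sum_{w:\,w\to x}q_{wx}f(w)+u^3\Bigl(n_x-1-\sum_{w:\,w\to x}q_{wx}\Bigr)f(x).$$
\end{theorem}

The case in which $\G$ is trivial contains the main identity of \cite{KW}.

\section{$L$-functions and Hecke operators}

Put $K=\PGL_3(\oo)$, and let $A_1$ and $A_2$ be the Hecke operators given by the double cosets of $\mathrm{diag}(1,1,\pi)$ and $\mathrm{diag}(1,\pi,\pi)$. We use the following facts, which define the Satake parameter \cite{Sat,Ca}. The Hecke algebra $H(G,K)$ is the polynomial ring $\C[A_1,A_2]$. The map $\sigma\mapsto\sigma^K$ is a bijection from the classes of irreducible unramified representations of $G$ to the classes of one-dimensional $H(G,K)$-modules. If $s(\sigma)$ has eigenvalues $\lambda_1,\lambda_2,\lambda_3$, then $A_1$ and $A_2$ act on $\sigma^K$ by
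$$q(\lambda_1+\lambda_2+\lambda_3)\qquad\text{and}\qquad q(\lambda_1\lambda_2+\lambda_1\lambda_3+\lambda_2\lambda_3).$$

The space $(\Ind_\G^G\rho)^K$ consists of the functions $f:G/K\to V_\rho$ with $f(\g x)=\rho(\g)f(x)$ for $\g\in\G$. Since $G/K$ is the set of vertices of $X$, this is the finite-dimensional space $C_0$. The multiplicity $m(\sigma)$ is the number of times $\sigma^K$ occurs in a composition series of the $H(G,K)$-module $C_0$. When $\Ind_\G^G\rho$ is a direct sum of irreducible representations, as it is for unitary $\rho$, this is the number of summands isomorphic to $\sigma$. In general it counts $\sigma$ as a subquotient, because taking $K$-fixed vectors is exact on smooth representations.

\begin{proposition}\label{hecke}
$L(\Ind_\G^G\rho,qu)^{-1}=\det(P(u)\mid C_0)$.
\end{proposition}

\begin{proof}
In a basis adapted to a composition series, $P(u)$ is triangular. As $\lambda_1\lambda_2\lambda_3=1$, a factor $\sigma^K$ gives the diagonal entry $\prod_{j}(1-q\lambda_ju)=\det(I-s(\sigma)qu)$.
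\end{proof}

\section{Edges and chambers of the building}

\subsection{The building $X$}

A vertex of $X$ is the class $[a]$ of an $\oo$-lattice $a\subset F^3$ up to scaling. Edges $\{[a],[b]\}$ come from chains $a\supsetneq b\supsetneq\pi a$, and chambers $\{[a],[b],[c]\}$ from chains $a\supsetneq b\supsetneq c\supsetneq\pi a$. Write $[a]\to[b]$ if the representatives can be chosen so that $b$ has index $q$ in $a$. This orients every edge in a $G$-invariant way, and every chamber becomes a directed triangle. In this notation
$$A_1f(x)=\sum_{y:\,x\to y}f(y),\qquad A_2f(x)=\sum_{w:\,w\to x}f(w).$$

The neighbors of $y=[a]$ correspond to the nonzero proper subspaces of $a/\pi a\cong\mathbb F_q^3$. The vertices $x$ with $x\to y$ are the points of this projective plane, and the vertices $z$ with $y\to z$ are its lines. The set $\{x,y,z\}$ is a chamber exactly when the point $x$ lies on the line $z$. Hence:
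\begin{itemize}
\item[(X1)] At each vertex, $q^2+q+1$ edges enter and $q^2+q+1$ edges leave.
\item[(X2)] Each edge lies in $q+1$ chambers.
\item[(X3)] If $x\to y$ and $w\to y$ with $x\ne w$, there is exactly one $z$ such that $\{x,y,z\}$ and $\{w,y,z\}$ are chambers.
\end{itemize}

\subsection{Out-neighbors}

A \emph{pointed edge} is an ordered pair $(x,y)$ of adjacent vertices. It has type $1$ if $x\to y$, and type $2$ if $y\to x$. Its \emph{out-neighbors} are the pointed edges $(y,z)$ of the same type for which $\{x,y,z\}$ is not a chamber.

A \emph{pointed chamber} is a chamber ordered as $(x,y,z)$ with $x\to y\to z\to x$. Its \emph{out-neighbors} are the pointed chambers $(y,z,w)$ with $w\ne x$.

These are the notions of \cite[\S3]{KL2}, written with vertices instead of lattice chains. We denote by $X_0$, $X_1$, $\overline X_1$ and $X_2$ the sets of vertices, pointed edges of type $1$, pointed edges of type $2$, and pointed chambers. The out-neighbor relation makes each of the last three sets a directed graph on which $\G$ acts.

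\section{Artin $L$-functions as determinants}

\subsection{Functions on the quotient}

The stabilizer in $\G$ of a simplex is compact and discrete, hence finite, hence trivial. So $\G$ acts freely on the simplices, whether pointed or not. If $Y$ is one of the four sets above, put
$$C(Y)=\{f:Y\to V_\rho \mid f(\g y)=\rho(\g)f(y)\text{ for all }\g\in\G,\ y\in Y\}.$$
Restriction to a set $\Sigma$ of orbit representatives identifies $C(Y)$ with $V_\rho^{\Sigma}$. The spaces $C_i=C(X_i)$ for $i=0,1,2$ thus have dimensions $dN_0$, $dN_1$ and $3dN_2$.

\subsection{Closed geodesics}

Let $Y$ be $X_1$, $\overline X_1$ or $X_2$. A \emph{closed geodesic} $\p$ of length $n\ge1$ is a closed walk of $n$ steps, with a marked starting point, in the finite directed graph $\G\backslash Y$. It lifts to a walk $y_0,y_1,\dots,y_n=\g_\p y_0$ in $Y$, with $\g_\p\in\G$. The class $[\p]$ consists of the cyclic shifts of $\p$. The conjugacy class of $\g_\p$ depends only on $[\p]$ and is denoted by $\Frob_{[\p]}$. Repeating $\p$ a total of $m$ times replaces $\g_\p$ by $\g_\p^m$, and $\p$ is \emph{primitive} if it is not a repetition of a shorter closed geodesic.

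The \emph{algebraic length} $l_A(\p)$ is $2n$ for $Y=\overline X_1$ and $n$ in the other two cases. The product defining $L_1$ runs over the primitive classes for $X_1$ and $\overline X_1$, and the product defining $L_2$ runs over those for $X_2$.

\subsection{Adjacency operators}

Let $A_Y$ be the operator on $C(Y)$ which sums a function over out-neighbors. Put $E_1=A_{X_1}$ and $B=A_{X_2}$. Reversing pointed edges identifies $C(\overline X_1)$ with $C_1$, and $E_2$ is the operator on $C_1$ corresponding to $A_{\overline X_1}$. Explicitly,
\begin{equation}\label{Edef}
E_1g(x,y)=\sum_{\substack{z:\ y\to z\\ \{x,y,z\}\text{ not a chamber}}}g(y,z),\qquad
E_2g(x,y)=\sum_{\substack{z:\ z\to x\\ \{x,y,z\}\text{ not a chamber}}}g(z,x).
\end{equation}

\subsection{A proof of Theorem \ref{rational}}

For $y_0\in\Sigma$, the value $A_Y^nf(y_0)$ is the sum of $f(y_n)$ over all walks $y_0,\dots,y_n$ in $Y$. A walk contributes to the diagonal block at $y_0$ only if $y_n=\g y_0$ for some $\g\in\G$, and it then contributes $\rho(\g)$. Hence $\Tr A_Y^n=\sum_\p\Tr\rho(\g_\p)$, summed over the closed geodesics of length $n$. Each closed geodesic is a repetition of a unique primitive one, and a primitive class of length $n(\p)$ has $n(\p)$ members. Therefore
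$$\sum_{n\ge1}\frac{\Tr A_Y^n}{n}v^n=\sum_{[\p]\text{ primitive}}\ \sum_{m\ge1}\frac{\Tr\rho(\g_\p^m)}{m}v^{m\,n(\p)}.$$
These series converge absolutely for small $|v|$. Indeed, the number of closed geodesics of length $n$ grows at most exponentially, and for a lift starting in $\Sigma$ the element $\g_\p$ is a product of $n$ elements of a fixed finite subset of $\G$. Exponentiating gives
$$\det(I-vA_Y)^{-1}=\prod_{[\p]\text{ primitive}}\det\bigl(I-\rho(\Frob_{[\p]})v^{n(\p)}\bigr)^{-1}.$$
Take $v=u$ for $X_1$ and $X_2$, and $v=u^2$ for $\overline X_1$. \qed

\section{Incidence operators}

\subsection{The operators and their relations}

Define $S,T:C_0\to C_1$, $S',T':C_1\to C_0$ and $M,M':C_1\to C_1$ by
\begin{align*}
Sf(x,y)&=f(x), & S'g(x)&=\sum_{y:\,x\to y}g(x,y), & Mg(x,y)&=\sum_{z:\,(x,y,z)\in X_2}g(y,z),\\
Tf(x,y)&=f(y), & T'g(y)&=\sum_{x:\,x\to y}g(x,y), & M'g(x,y)&=\sum_{z:\,(x,y,z)\in X_2}g(z,x).
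\end{align*}
These formulas commute with $\G$, so they preserve equivariance.

\begin{proposition}\label{relations} $ $
\begin{enumerate}
\item[(a)] $E_1=TS'-M$ and $E_2=ST'-M'$.
\item[(b)] $S'T=A_1$, \ $T'S=A_2$, \ and $S'S=T'T=(q^2+q+1)I$.
\item[(c)] $MT=M'S$, \ $MS=(q+1)T$, \ $M'T=(q+1)S$, \ and $S'M'=(q+1)T'$.
\item[(d)] $MM'=qI+TT'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) restates \eqref{Edef}, and (b) follows from the definitions and (X1).

For (c), both $MTf(x,y)$ and $M'Sf(x,y)$ are the sum of $f(z)$ over the chambers $(x,y,z)$ on the edge $(x,y)$. Likewise $MSf(x,y)$ and $M'Tf(x,y)$ are the sums of $f(y)$ and of $f(x)$ over these chambers, of which there are $q+1$ by (X2). Finally, $S'M'g(x)$ is the sum of $g(z,x)$ over all pointed chambers $(x,y,z)$ starting at $x$, and each edge $z\to x$ occurs $q+1$ times.

For (d), $MM'g(x,y)$ is the sum of $g(w,y)$ over the pairs $(z,w)$ such that $(x,y,z)$ and $(w,y,z)$ lie in $X_2$. The vertex $w=x$ occurs $q+1$ times by (X2), and every other $w$ with $w\to y$ occurs once by (X3).
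\end{proof}

\subsection{Deduction of Theorem \ref{main}}

Grant Theorem \ref{dets} for the moment. Multiplying (1) by $(1-u^3)^{d(N_2-N_1)}$ and using (2), we get
$$(1-u^3)^{\chi(X_\G)d}\det(I-uE_1)\det(I-u^2E_2)=\det(I+uB)\,\det P(u).$$
By Theorem \ref{rational} and Proposition \ref{hecke}, this is Theorem \ref{main}. \qed

\section{A block matrix proof of Theorem \ref{dets}}

We work over the field $\C(u)$ and use Schur's formula
\begin{equation}\label{schur}
\det(a-bc)=\det\begin{pmatrix}a&b\\ c&I\end{pmatrix}=\det(a)\det(I-ca^{-1}b),
\end{equation}
in which the second equality requires $a$ to be invertible.

\subsection{Edges and vertices}

We claim that, on $C_1\oplus C_0$,
\begin{equation}\label{key}
\boxed{\begin{pmatrix}I+uM&uT\\ S'&I\end{pmatrix}
\begin{pmatrix}I+u^2M'&-S\\ -u^2T'&I\end{pmatrix}
\begin{pmatrix}I&S-uT\\ 0&(1-u^3)I\end{pmatrix}
=\begin{pmatrix}D(u)&0\\ S'+qu^2T'&P(u)\end{pmatrix}.}
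\end{equation}
By \eqref{schur} and Proposition \ref{relations}(a), the three factors on the left have determinants $\det(I-uE_1)$, $\det(I-u^2E_2)$ and $(1-u^3)^{dN_0}$. So \eqref{key} implies Theorem \ref{dets}(1).

To verify the claim, multiply the first two factors. By Proposition \ref{relations}(b)--(d), the result is
\begin{equation}\label{product}
\begin{aligned}
&\begin{pmatrix}I+uM+u^2M'+u^3(MM'-TT')&\ -S-u(MS-T)\\ S'+u^2(S'M'-T')&I-S'S\end{pmatrix}\\
&\hspace{14em}=\begin{pmatrix}D(u)&-(S+quT)\\ S'+qu^2T'&-(q^2+q)I\end{pmatrix}.
\end{aligned}
\end{equation}
The third factor leaves the first column unchanged. The new upper right entry is $0$, because by (c)
\begin{equation}\label{upper}
\begin{aligned}
D(u)(S-uT)&=S+u(MS-T)+u^2(M'S-MT)+u^3(qS-M'T)-qu^4T\\
&=(1-u^3)(S+quT).
\end{aligned}
\end{equation}
By (b), the new lower right entry is
\begin{align*}
&(S'+qu^2T')(S-uT)-(q^2+q)(1-u^3)I\\
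&\qquad=-uA_1+qu^2A_2+\bigl((q^2+q+1)(1-qu^3)-(q^2+q)(1-u^3)\bigr)I=P(u).
\end{align*}
This proves \eqref{key}. \qed

\subsection{Chambers}

Define $J:C_2\to C_2$, $R:C_1\to C_2$ and $R':C_2\to C_1$ by
$$Jh(x,y,z)=h(y,z,x),\qquad Rg(x,y,z)=g(x,y),\qquad R'h(x,y)=\sum_{z:\,(x,y,z)\in X_2}h(x,y,z).$$
Then $JRg(x,y,z)=g(y,z)$ and $J^2Rg(x,y,z)=g(z,x)$. Hence
$$B=JRR'-J,\qquad R'JR=M,\qquad R'J^2R=M',\qquad R'R=(q+1)I.$$
As representatives of $\G\backslash X_2$, take the three pointings of one chamber from each $\G$-orbit. Then $J$ is a permutation matrix with $dN_2$ cycles, all of length $3$, so
$$\det(I-uJ)=(1-u^3)^{dN_2},\qquad (I-uJ)^{-1}uJ=\frac{uJ+u^2J^2+u^3I}{1-u^3}.$$
Now \eqref{schur}, with $a=I-uJ$, $b=-uJR$ and $c=R'$, gives
\begin{align*}
\det(I+uB)&=(1-u^3)^{dN_2}\det\Bigl(I+\frac{uM+u^2M'+(q+1)u^3I}{1-u^3}\Bigr)\\
&=(1-u^3)^{d(N_2-N_1)}\det D(u).
\end{align*}
This is Theorem \ref{dets}(2), and the proof of Theorem \ref{main} is complete. \qed

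\section{A proof of Theorem \ref{general}}

The hypotheses on $\G$ make $X$ locally finite. The definitions of \S3.2, \S4 and \S5.1, Theorem \ref{rational}, and Proposition \ref{relations}(a) therefore carry over unchanged. Property (X3) is assumed, while (X1) and (X2) may fail. Define $Q$ on $C_1$ by $Qg(x,y)=q_{xy}\,g(x,y)$. The counts made above now read
\begin{gather*}
MT=M'S,\qquad MS=(Q+I)T,\qquad M'T=(Q+I)S,\qquad S'M'=T'(Q+I),\\
MM'=Q+TT',\qquad R'R=Q+I.
\end{gather*}
In place of \eqref{D}, put $D(u)=I+uM+u^2M'+u^3Q$. Then \S6.2 applies with $Q+I$ in place of $(q+1)I$, and gives Theorem \ref{dets}(2). The product \eqref{product} becomes
$$\begin{pmatrix}D(u)&-(S+uQT)\\ S'+u^2T'Q&I-S'S\end{pmatrix},$$
and \eqref{upper} becomes $D(u)(S-uT)=(1-u^3)(S+uQT)$. So the left side of \eqref{key} is again block triangular, with diagonal entries $D(u)$ and
\begin{align*}
&(S'+u^2T'Q)(S-uT)+(1-u^3)(I-S'S)\\
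&\qquad=I-uS'T+u^2T'QS+u^3(S'S-I-T'QT)=\widetilde P(u).
\end{align*}
Thus Theorem \ref{dets}(1) holds with $\widetilde P(u)$ in place of $P(u)$, and we eliminate $\det D(u)$ as in \S5.2. \qed

\medskip

To recover the identity of \cite{KW}, let $X$ be one of the finite colored complexes considered there, orient each edge from color $i$ to color $i+1$ modulo $3$, and take $\G$ trivial and $d=1$. By \cite[\S2.2]{KW}, two vertices in the same part of a link have a unique common neighbor, and two vertices in different parts are opposite exactly when they are not adjacent. The first statement gives (X3), and the second shows that the edge geodesics there are those of \S3.2. Finally, $\det\widetilde P(u)$ is the M\"obius vertex polynomial of \cite{KW}, in the explicit form given in \cite[\S2.3]{Ka}.

\end{document}
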